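\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb}

\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cO}{\mathcal O}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fa}{\mathfrak a}
\newcommand{\al}{\alpha}
\newcommand{\e}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\title[Stability of an immersed string with bending and stretching]
{A Short Proof of Stability for the Stokes Immersed Boundary Problem
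with Bending and Stretching Energy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A closed elastic string that resists bending and stretching is carried by
a planar Stokes flow. H.~Li proved that this problem is locally well posed
and that evenly parametrized circles are exponentially stable. We give a
short, self-contained proof of these theorems. Both deformations are
described in the arc-length coordinate. The boundary integral is then a
Hilbert transform plus a smoothing operator that vanishes at the circle,
and the linearized equations decouple. One contraction argument gives the
local solution, and one differential inequality gives global existence and
decay at the rate $e^{-t/4}$. The constants in the stability theorems
depend neither on the surface tension nor on the enclosed area.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Presentation of the Problem}
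Let $\T=\R/2\pi\mathbb Z$, and identify $\R^2$ with $\C$. We consider a
Jordan curve $\Gamma_t$, parametrized counterclockwise by $X(s,t)$, where
$s\in\T$ labels material points. Its energy is
\[
 \frac12\int_\T\kappa^2|X_s|\,ds+\frac12\int_\T|X_s|^2\,ds
 +\lambda\int_\T|X_s|\,ds,
\]
where $\kappa$ is the curvature and $\lambda\ge0$ is the surface tension.
With $n$ the inward unit normal and $\Delta_\Gamma$ the second derivative
in arc length, the corresponding force density is
\begin{equation}\label{force}
 F=|X_s|\big(\lambda\kappa-\Delta_\Gamma\kappa-\tfrac12\kappa^3\big)n+X_{ss}.
\end{equation}
This force drives a Stokes fluid of unit viscosity filling the plane, and
the fluid transports the curve. In terms of the Stokeslet $G$, the motion
is governed by
\begin{equation}\label{main}
 X_t(s,t)=\int_\T G\big(X(s,t)-X(s',t)\big)F(s',t)\,ds',\qquad
 G(x)=\frac1{4\pi}\Big(-\log|x|\,\mathrm{Id}+\frac{x\otimes x}{|x|^2}\Big).
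\end{equation}

\subsection{Related Results}
The immersed boundary formulation is due to Peskin \cite{Pe}. For a string
with stretching energy only, Lin--Tong \cite{LT} and Mori--Rodenberg--Spirn
\cite{MRS} proved local well-posedness and stability of circles. The second
paper also determines the linearized spectrum and the optimal decay rate.
Tong \cite{To} studied purely tangential motion from an Eulerian point of
view. Tong--Wei \cite{TW} used complex notation and the quantity
$X_{st}/X_s$ to obtain global solutions under a geometric condition.
Garc\'ia-Ju\'arez--Kuo--Mori \cite{GKM} proved well-posedness for an
inextensible string with bending. Recently, Kawakami--Zhou--Kuo--Mori--Young
\cite{KZ} computed the linearized spectrum at the circle for a compressible
membrane with bending; their eigenvalues have the same form as those found
in Section~3.

The closest work is that of Li \cite{Li}, whose three main theorems we
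reprove. We know of no other proof of them. Li evolves the tangent angle in
the arc-length coordinate and the stretching in the material coordinate.
Existence is obtained there from estimates of the individual kernels and
Schauder's theorem, and uniqueness is proved separately. Stability is
deduced from the energy identity, the isoperimetric inequalities of Gage
and Fuglede, and a lower bound for the viscous dissipation.

Several of our ingredients are borrowed. The tangent angle and length
variables, and the extraction of a Hilbert transform, go back to
Hou--Lowengrub--Shelley \cite{HLS}. From \cite{Li} we take the stretching
function, the device of closing up a curve during the iteration (which
\cite{Li} takes from \cite{LA}), and the observation that closedness makes
the first Fourier mode of the angle quadratically small. The Eulerian
equation for the stretching and its conservation form appear, for a
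straight string, in \cite{To}. Lemma~\ref{lem:Q} is a version of the
classical Hilbert--Schmidt estimate for Hankel operators. The fixed point
scheme in Section~4 is the standard one of Cl\'ement--Li \cite{CL}.

\subsection{Main Results}
For a function $p$ on $\T$, we write $\av p$ for its mean and $\hat p_k$ for
its Fourier coefficients, and we set
\[
 (p,\tilde p)_\sigma=\sum_{k\ne0}|k|^{2\sigma}\hat p_k\overline{\hat{\tilde p}_k},
 \qquad |p|_\sigma^2=(p,p)_\sigma,\qquad
 \|p\|_\sigma^2=|\av p|^2+|p|_\sigma^2 .
\]
Thus $|\cdot|_\sigma$ is the $\dot H^\sigma$ seminorm and
$\|\cdot\|_\sigma$ is the $H^\sigma$ norm. The Hilbert transform $\cH$ has
symbol $-i\sgn k$, and $\Lambda=\cH\pa$ has symbol $|k|$. We abbreviate
$L^2(0,T;H^\sigma)$ to $L^2_TH^\sigma$, and likewise for $C_T$,
$L^\infty_T$ and $H^1_T$.

A \emph{string} is an injective, counterclockwise map $X\in H^{5/2}(\T;\C)$
with $X_s$ nowhere zero. Its normalized length $\fs$ and its stretching
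function $y_s$ are defined by
\[
 \fs=\av{|X_s|},\qquad
 a(s)=s+y(s)=-\pi+\frac1\fs\int_{-\pi}^s|X_s|\,ds'.
\]
We call $\al=a(s)$ the arc-length coordinate and denote $\pa_\al$ by a
prime. Then
\[
 X=z\circ a,\qquad z'=\fs e^{i\theta},\qquad \theta(\al)=\al+\phi(\al),
\]
where the tangent angle $\theta$ is real and $\phi$ is periodic. Norms of
$\phi$ are taken in $\al$, and norms of $X$ and $y_s$ are taken in $s$.
Injectivity and non-degeneracy are measured by constants
$\beta_1,\beta_2>0$ such that
\begin{equation}\label{beta}
 \Big|\int_{\al_2}^{\al_1}e^{i\theta}d\al\Big|\ge\beta_1|\al_1-\al_2|
 \quad\text{for }|\al_1-\al_2|\le\pi,\qquad 1+y_s\ge\beta_2 .
\end{equation}

A \emph{solution} on $[0,T]$ is a family of strings
$X\in C_TH^{5/2}\cap L^2_TH^3$ satisfying \eqref{main}. In this class
$F\in L^2_TH^{-1}$, and the integral operator in \eqref{main} is extended to
$H^{-1}$ by continuity. For the solutions below, $F$ is a function and the
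integral is an ordinary one.

\begin{theorem}[Local solutions]\label{thm:loc}
Let $X_0$ be a string with $\phi_0\in H^{5/2}$ and $y_{0s}\in H^{3/2}$ that
satisfies \eqref{beta}. For some $T>0$ there is exactly one solution on
$[0,T]$ starting from $X_0$. It satisfies \eqref{beta} with constants
$\beta_1/2$, $\beta_2/2$. Moreover,
\[
 \phi\in C_TH^{5/2}\cap L^2_TH^4\cap H^1_TH^1,\qquad
 y_s\in C_TH^{3/2}\cap L^2_TH^2\cap H^1_TH^1,
\]
and
\begin{multline}\label{locbound}
 \|\phi\|_{L^\infty_T\dot H^{5/2}}+\|\phi\|_{L^2_T\dot H^4}
 +\|\phi_t\|_{L^2_T\dot H^1}\\
 +\|y_s\|_{L^\infty_T\dot H^{3/2}}+\|y_s\|_{L^2_T\dot H^2}
 +\|y_{st}\|_{L^2_T\dot H^1}
 \le2\big(|\phi_0|_{5/2}+|y_{0s}|_{3/2}\big).
\end{multline}
\end{theorem}

\begin{theorem}[Global solutions near equilibrium]\label{thm:glob}
There are absolute constants $\e_*,C>0$ with the following property. If
$\lambda\ge0$ and $X_0$ is a string with
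\[
 \e:=|\phi_0|_{5/2}+|y_{0s}|_{3/2}\le\e_*,
\]
then there is exactly one solution on $[0,\infty)$ starting from $X_0$. On
every bounded time interval it has the regularity stated in
Theorem~\ref{thm:loc}. For all $t\ge0$ it satisfies
$|\phi|_{5/2}+|y_s|_{3/2}\le C\e$, and \eqref{beta} holds with
$\beta_1=1/\pi$ and $\beta_2=3/4$.
\end{theorem}

\begin{theorem}[Exponential convergence]\label{thm:conv}
Let $X$ be the solution in Theorem~\ref{thm:glob}, and let $\fa$ be the area
enclosed by $X_0$. There are $\theta_\infty\in\R$ and $x_\infty\in\R^2$ such
that, with
\[
 X_\infty(s)=x_\infty+\sqrt{\fa/\pi}\,
 \big(\sin(s+\theta_\infty),-\cos(s+\theta_\infty)\big)
\]
and an absolute constant $C$, we have for all $t\ge0$
\[
 |\phi(t)|_{5/2}+|y_s(t)|_{3/2}\le C\e e^{-t/4},\qquad
 \|X(t)-X_\infty\|_{5/2}\le C\sqrt{\fa/\pi}\;\e e^{-t/4}.
\]
\end{theorem}

\begin{remark}
These statements contain Theorems 1.1--1.3 of \cite{Li}. As in Theorem 1.1
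there, $T$ may depend on $X_0$. The minus sign in $X_\infty$, which is
absent in \cite{Li}, is required by the counterclockwise orientation. The
stability proof in \cite{Li} is written for $\fa=\pi$, with constants
depending on $\lambda$ and an unspecified decay rate. Here the constants
are independent of both $\lambda$ and $\fa$.
\end{remark}

Three observations shorten the proof.
\begin{enumerate}
\item The nonsingular parts of the kernels are built from divided
differences, which lie in a Sobolev algebra on $\T^2$. This gives all the
bounds and Lipschitz estimates for them at once.
\item In the arc-length coordinate the stretching equation acquires a
drift, but the drift is harmless because $\cH$ is skew-adjoint. So a single
coordinate suffices.
\item At the circle, the linear effect of the drift on the angle cancels
that of the stretching. The linearized system is therefore diagonal, and
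decay can be proved directly in the norm of the theorem.
\end{enumerate}
Apart from basic facts about Sobolev spaces, the only result we quote is
Lions' theorem on linear parabolic equations.

Section~2 derives the contour dynamic system, and Section~3 contains the a
priori estimates. Theorems~\ref{thm:loc}, \ref{thm:glob} and \ref{thm:conv}
are proved in Sections 4, 5 and 6. The appendix contains a regularity
argument, needed only to have uniqueness in the whole class
$C_TH^{5/2}\cap L^2_TH^3$.

\section{Reformulation of the Problem}

We use without comment the product estimates
\[
 \|ph\|_\sigma\le C\|p\|_\nu\|h\|_\sigma\quad(\nu>\tfrac12,\ |\sigma|\le\nu),
 \qquad
 \|ph\|_2\le C\big(\|p\|_1\|h\|_2+\|p\|_2\|h\|_1\big),
\]
and the embedding $H^{1/2}\subset L^6$. We also use that $H^\nu(\T^d)$ is an
algebra for $\nu>d/2$. If $\Phi$ is smooth on an open set $\Omega\subset\C$,
then $p\mapsto\Phi(p)$ is locally Lipschitz on the $\Omega$-valued elements
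of this algebra. The norm of $\Phi(p)$ is bounded in terms of the norm of
$p$ and a compact subset of $\Omega$ containing its range.

\subsection{The arc-length coordinate}
The formula $(p\circ a)_{ss}=(p''\circ a)a_s^2+(p'\circ a)a_{ss}$ shows that
composition with $a$ is bounded on $H^2$, and the same argument applies to
$a^{-1}$. Interpolation with $L^2$ gives
\begin{equation}\label{comp}
 C^{-1}\|p\|_\sigma\le\|p\circ a\|_\sigma\le C\|p\|_\sigma,
 \qquad0\le\sigma\le2 .
\end{equation}
We replace $y_s$ by
\[
 w=y_s\circ a^{-1},\qquad\text{so that}\qquad (a^{-1})'=\frac1{1+w}.
\]
The constant in \eqref{comp} is controlled by $\min(1+w)$ and either one of
$\|w\|_1$, $\|y_s\|_1$. Since $\av{y_s}=0$, the function $w$ of a string
vanishes somewhere. Hence $\|w\|_\sigma\le C|w|_\sigma$ for $\sigma\ge1$.

Put $\mu=\lambda/\fs$ and $b=\fs^{-3}$. Inserting $\kappa=\theta'/\fs$,
$n=ie^{i\theta}$ and $X_s=\big(\fs(1+w)e^{i\theta}\big)\circ a$ into
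\eqref{force}, we find $F\,ds=\fs e^{i\theta}f\,d\al$, where
\begin{equation}\label{f}
 f=w'+ig,\qquad g=(1+\mu+w)\theta'-b\big(\theta'''+\tfrac12\theta'^3\big).
\end{equation}
The function $e^{i\theta}f$ is the derivative of
$e^{i\theta}(1+\mu+w-\frac b2\theta'^2-ib\theta'')$. So for any real
periodic $\phi$ and $w$, whether or not they come from a string,
\begin{equation}\label{means}
 \av{e^{i\theta}f}=0,\qquad\re\av f=0 .
\end{equation}

\subsection{Velocity of the string}
Define the divided difference
\[
 Qp(\al,\beta)=\frac{p(\al)-p(\beta)}{e^{i\al}-e^{i\beta}} .
\]

\begin{lemma}\label{lem:Q}
Let $0\le j\le\sigma$. Then $\|Qp\|_{H^\sigma(\T^2)}\le C\|p\|_{\sigma+1/2}$.
An integral operator with kernel $k$ maps $H^{-j}$ to $H^{\sigma-j}$ with
norm at most $C\|k\|_{H^\sigma(\T^2)}$. In particular,
\begin{equation}\label{comm}
 \|[\cH,p]h\|_{\sigma-j}\le C\|p\|_{\sigma+1/2}\|h\|_{-j}.
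\end{equation}
\end{lemma}

\begin{proof}
Summing a geometric progression shows that $Qe^{i\ell\al}$ is a sum of
$|\ell|$ distinct monomials $\pm e^{i(\ell_1\al+\ell_2\beta)}$ with
$\ell_1+\ell_2=\ell-1$ and $|\ell_1|,|\ell_2|\le|\ell|$. Different values of
$\ell$ give orthogonal sums, and the first claim follows. The second follows
from the Cauchy--Schwarz inequality in Fourier variables, because
$(1+|\ell_1|)^{\sigma-j}(1+|\ell_2|)^j\le(1+|\ell_1|+|\ell_2|)^\sigma$.
Finally, $\cH$ has kernel $\frac1{2\pi}\cot\frac{\al-\beta}2$, so $[\cH,p]$
has kernel $-\frac i{2\pi}(e^{i\al}+e^{i\beta})Qp$.
\end{proof}

Given any real periodic $\phi$, let $\zeta$ be the periodic function with
$\av\zeta=0$ and $\zeta'=e^{i\theta}-\av{e^{i\theta}}$, and put $q=Q\zeta$.
We call $\phi$ \emph{closed} if $\av{e^{i\theta}}=0$, and \emph{admissible}
if $q$ has no zero on $\T^2$. Since
$\|Qp\|_{L^\infty}\le\frac\pi2\|p'\|_{L^\infty}$, the function $q$ depends
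continuously on $\phi$ in the uniform norm, so admissibility is an open
condition. A closed $\phi$ is admissible exactly when the first inequality
in \eqref{beta} holds for some $\beta_1>0$. For admissible $\phi$, set
\[
 S_\phi h(\al)=\int_\T G\big(\zeta(\al)-\zeta(\beta)\big)h(\beta)\,d\beta,
 \qquad v=S_\phi(e^{i\theta}f),\qquad W=e^{-i\theta}v'.
\]
For a string we have $z=c+\fs\zeta$ with $c=\av z$. The matrix
$G(\fs x)-G(x)$ is constant and $\av{e^{i\theta}f}=0$, so \eqref{main} reads
\begin{equation}\label{main2}
 X_t=\fs\,v\circ a .
\end{equation}

\begin{lemma}\label{lem:R}
Let $\nu\in\{\frac32,\frac52\}$, and let $\phi\in H^\nu$ be admissible.
There is a real-linear operator $R_\phi$ such that
\[
 e^{-i\theta}\big(S_\phi(e^{i\theta}f)\big)'=-\tfrac14\cH f+R_\phi f
\]
for every $f$ satisfying \eqref{means}. It has the following properties.
\begin{enumerate}
\item[(i)] For $0\le j\le\nu-\frac12$, it maps $H^{-j}$ to $H^{\nu-1/2-j}$.
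Its norm is bounded in terms of $\|\phi\|_\nu$ and $\min|q|$, and it is a
locally Lipschitz function of $\phi\in H^\nu$.
\item[(ii)] It is unchanged when a constant is added to $\phi$, and $R_0=0$.
\item[(iii)] If $\phi$ is closed, then $S_\phi(ie^{i\theta})=0$ and
$R_\phi i=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
In complex notation,
$8\pi G(x)h=(1-\log|x|^2)h+(x/\bar x)\bar h$. We substitute
$x=(e^{i\al}-e^{i\beta})q$. The kernel
$-\frac1{4\pi}\log|e^{i\al}-e^{i\beta}|$ gives the operator
$\frac14\Lambda^{-1}$, taken to be zero on constants. Hence
$S_\phi=\frac14\Lambda^{-1}+K_\phi$, where
\begin{equation}\label{K}
 K_\phi h=\frac1{8\pi}\int_\T\Big[(1-\log|q|^2)\,h(\beta)
 -e^{i(\al+\beta)}\frac q{\bar q}\,\overline{h(\beta)}\Big]d\beta .
\end{equation}
Since $\pa\Lambda^{-1}=-\cH$, the required identity holds with
\begin{equation}\label{R}
 R_\phi f=e^{-i\theta}\Big(-\tfrac14[\cH,e^{i\theta}]f
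 +\big(K_\phi(e^{i\theta}f)\big)'-\tfrac i4\av{e^{i\theta}f}\Big)
 -\tfrac i2\re\av f .
\end{equation}
The last two terms vanish under \eqref{means}. They are included to make
$R_0=0$.

(i) By Lemma~\ref{lem:Q}, the maps
\[
 \phi\in H^\nu\ \longmapsto\ e^{i\theta}\in H^\nu\ \longmapsto\
 \zeta\in H^{\nu+1}\ \longmapsto\ q\in H^{\nu+1/2}(\T^2)
\]
are locally Lipschitz and bounded on bounded sets. The last space is an
algebra and $q$ has no zero. So the kernels in \eqref{K} belong to it, are
bounded in terms of $\|\phi\|_\nu$ and $\min|q|$, and are locally Lipschitz
in $\phi$. By Lemma~\ref{lem:Q}, the same is true of
$K_\phi:H^{-j}\to H^{\nu+1/2-j}$. Together with \eqref{comm} for
$\sigma=\nu-\frac12$, this proves (i).

(ii) Adding a constant $\vartheta$ to $\phi$ multiplies $e^{i\theta}$, $q$
and $K_\phi(e^{i\theta}f)$ by $e^{i\vartheta}$, which leaves \eqref{R}
unchanged. For $\phi=0$ we have $q=-i$ and $Qe^{i\al}=1$. Therefore
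\begin{equation}\label{K0}
 K_0h=\tfrac14\av h+\tfrac14e^{i\al}\av{e^{i\al}\bar h},\qquad
 [\cH,e^{i\al}]f=-ie^{i\al}\av f-i\av{e^{i\al}f}.
\end{equation}
Thus $R_0f=\frac i4\av f+\frac i4\av{\bar f}-\frac i2\re\av f=0$.

(iii) Here $\zeta$ is a $C^1$ Jordan curve with unit normal $ie^{i\theta}$.
As $G$ is divergence free, the divergence theorem gives
$\int_\T G(x-\zeta)\,ie^{i\theta}d\beta=0$ for $x$ outside the curve. By
continuity this also holds on the curve. Finally, $f=i$ satisfies
\eqref{means} and $\cH i=0$, so $R_\phi i=0$.
\end{proof}

\subsection{Contour Dynamic System}
With $f$ given by \eqref{f}, put $r=R_\phi f$. Then
\begin{equation}\label{W}
 \re W=-\tfrac14\Lambda w+\re r,\qquad \im W=-\tfrac14\cH g+\im r .
\end{equation}
Define the periodic function $V$ by
\begin{equation}\label{V}
 V'=\re W-\re\av r=-\tfrac14\Lambda w+\re\big(r-\av r\big),\qquad V(-\pi)=0 .
\end{equation}
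The contour dynamic system for $U=(\phi,w,\fs)$ is
\begin{equation}\label{sys}
 \phi_t+V\theta'=\im W,\qquad w_t+Vw'=(1+w)V',\qquad \fs_t=\fs\re\av r .
\end{equation}
We study it in the real Hilbert spaces
\[
 Y_1=H^4\times H^2\times\R,\qquad Y=H^{5/2}\times H^{3/2}\times\R,\qquad
 Y_{-1}=H^1\times H^1\times\R .
\]
The inner product of $Y$ identifies $Y_{-1}$ with the dual of $Y_1$, so
\[
 \E_T:=L^2_TY_1\cap H^1_TY_{-1}\subset C_TY .
\]
We norm $\E_T$ by the sum of these three norms. Let $\cO\subset Y$ be the
open set on which $\phi$ is admissible, $1+w>0$ and $\fs>0$. By
Lemma~\ref{lem:R}(i) with $\nu=\frac52$,
\begin{equation}\label{lip}
 U\longmapsto(f,r,V)\in H^{-1/2}\times H^{3/2}\times H^{3/2}
 \quad\text{is locally Lipschitz on }\cO .
\end{equation}

\begin{proposition}\label{prop:eq}
Let $X_0$ be a string with $U_0=(\phi_0,w_0,\fs_0)\in Y$. Then $X\mapsto U$
is a bijection from the solutions on $[0,T]$ starting from $X_0$ onto the
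$\cO$-valued solutions $U\in\E_T$ of \eqref{sys} starting from $U_0$. For
these solutions $y_s\in L^2_TH^2\cap H^1_TH^1\subset C_TH^{3/2}$, the
enclosed area is constant, and
\begin{equation}\label{c}
 c_t=\fs\av{v-Ve^{i\theta}} .
\end{equation}
\end{proposition}

\begin{proof}
Let $X$ be a solution. Differentiating \eqref{main2} in $s$ gives
$\pa_t\log X_s=W\circ a$, that is,
\begin{equation}\label{log}
 \pa_t(\fs a_s)=\fs a_s\,\re W\circ a,\qquad
 \pa_t(\theta\circ a)=\im W\circ a .
\end{equation}
The mean of the first identity is $\fs_t=\fs\re\av r$. What remains of it is
$a_{st}=a_s\,V'\circ a$, whence $a_t=V\circ a$. Consequently
\begin{equation}\label{chain}
 \pa_t(p\circ a)=(p_t+Vp')\circ a .
\end{equation}
Since $a_s=1+w\circ a$, this turns \eqref{log} into \eqref{sys}.
Lemma~\ref{lem:reg} justifies these steps for every solution and shows that
$U\in\E_T$. The map $X\mapsto U$ is injective, because $U$ determines $a$
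and $v$, and hence $X_t$.

Conversely, let $U\in\E_T$ be an $\cO$-valued solution of \eqref{sys}. The
system implies the two conservation laws
\begin{equation}\label{cons}
 \Big(\frac1{1+w}\Big)_t+\Big(\frac V{1+w}\Big)'=0,\qquad
 (\fs e^{i\theta})_t+(V\fs e^{i\theta})'=\fs e^{i\theta}W=\fs v'.
\end{equation}
By the first, $\av{1/(1+w)}$ remains equal to $1$. So
$\psi(\al)=-\pi+\int_{-\pi}^\al(1+w)^{-1}$ is a diffeomorphism of $\T$, and
$\psi_t+V\psi'=0$. Its inverse $a$ satisfies $a_s=1+w\circ a$ and
$a_t=V\circ a$.

By the second law, $\phi$ remains closed. Define $c$ by \eqref{c} and
$c(0)=\av{z_0}$, and put $z=c+\fs\zeta$. Then $z_t+Vz'-\fs v$ has zero
derivative and zero mean. Thus $X=z\circ a$ satisfies \eqref{main2}, and
$X(0)=X_0$. By \eqref{comp} and \eqref{chain}, both $y_s=w\circ a$ and
$\phi\circ a$ belong to $L^2_TH^2\cap H^1_TH^1$. Therefore
\begin{equation}\label{Xs}
 X_s=\fs(1+y_s)\,e^{i(s+y+\phi\circ a)}
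\end{equation}
belongs to $C_TH^{3/2}\cap L^2_TH^2$, and $X$ is a solution.

Finally, $G$ is even and symmetric. With the dot denoting the scalar product
of $\R^2$, Lemma~\ref{lem:R}(iii) shows that the area changes at the rate
\[
 -\fs^2\int_\T v\cdot ie^{i\theta}\,d\al
 =-\fs^2\int_\T e^{i\theta}f\cdot S_\phi(ie^{i\theta})\,d\al=0 .\qedhere
\]
\end{proof}

\section{A Priori Estimates}

\subsection{The drift term}

\begin{lemma}\label{lem:drift}
For real functions $V\in H^{3/2}$ and $p\in H^2$,
\[
 |(Vp',p)_{3/2}|\le C\|p\|_{3/2}
 \min\big\{\|V\|_{3/2}\|p\|_2,\ \|V\|_2\|p\|_{3/2}\big\}.
\]
\end{lemma}

\begin{proof}
Since $\Lambda p'=\cH p''$ and $\cH$ is skew-adjoint,
\[
 (Vp',p)_{3/2}=\av{(Vp')'\Lambda p'}
 =\av{V'p'\Lambda p'}-\tfrac12\av{p''\,[\cH,V]p''}.
\]
By \eqref{comm} with $\sigma=1$ and $j=\frac12$, the last term is at most
$C\|V\|_{3/2}\|p\|_{3/2}^2$ in absolute value. The term
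$|\av{V'p'\Lambda p'}|$ has the two bounds
\[
 \|V'\|_{L^4}\|p'\|_{L^4}|p|_2\le C\|V\|_{3/2}\|p\|_{3/2}\|p\|_2,\qquad
 \|V'p'\|_{1/2}\|p'\|_{1/2}\le C\|V\|_2\|p\|_{3/2}^2 .\qedhere
\]
\end{proof}

\subsection{Estimates near the circle}
Let $P$ be the projection onto the Fourier modes $|k|\ge2$. Define
\begin{gather*}
 \varrho=|\phi|_{5/2}+|w|_{3/2},\qquad E=|P\phi|_{5/2}^2+|w|_{3/2}^2,\\
 D=\sum_{|k|\ge2}k^6\big(1+\mu+b(k^2-\tfrac32)\big)|\hat\phi_k|^2+|w|_2^2 .
\end{gather*}
Clearly $D\ge E$.

\begin{proposition}\label{prop:key}
There are absolute constants $\delta,C_0>0$ with the following property. Let
$X$ be a solution with $U\in\E_T$. Whenever $\varrho\le\delta$, we have
$E^{1/2}\le\varrho\le3E^{1/2}$, and at almost every such time
\begin{gather}
 E_t\le-\tfrac12\big(1-C_0E^{1/2}\big)D,\label{energy}\\
 |\fs_t|/\fs+|\av\phi_t|+|c_t|/\fs\le C_0\big(E^{1/2}+D\big).\label{drifts}
\end{gather}
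\end{proposition}

\begin{proof}
All constants in this proof are absolute, and $\delta\le1$. Put
$m=1+\mu+b$ and $Z=|w|_2+m|\phi|_3$.

\smallskip
\emph{Step 1: the first mode.} Let $\tilde\phi=\phi-\av\phi$. Closedness
gives $\av{e^{i\al}e^{i\tilde\phi}}=0$. Since
$|e^{i\tilde\phi}-1-i\tilde\phi|\le\frac12\tilde\phi^2$, we get
$|\hat\phi_{\pm1}|\le\frac12|\phi|_0^2\le\frac12|\phi|_0$. Hence
$|\phi|_\sigma\le2|P\phi|_\sigma$ for all $\sigma\ge0$. It follows that
$E^{1/2}\le\varrho\le3E^{1/2}$ and
\begin{equation}\label{D}
 |w|_2^2+m|\phi|_3^2+b|\phi|_4^2\le CD,\qquad |\phi|_3\,Z\le CD .
\end{equation}

\emph{Step 2: the remainder and the drift.} Expanding \eqref{f}, we have
\begin{equation}\label{g}
 g=\big(1+\mu-\tfrac b2\big)+w+\big(1+\mu-\tfrac32b\big)\phi'-b\phi'''+g_2,
 \qquad g_2=w\phi'-\tfrac b2(3\phi'^2+\phi'^3).
\end{equation}
The mean $\av f$ is purely imaginary, so $r=R_\phi(f-\av f)$ by
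Lemma~\ref{lem:R}(iii). Also $R_\phi=R_{\tilde\phi}-R_0$ by
Lemma~\ref{lem:R}(ii), and this operator involves neither $\lambda$ nor
$\fs$. For small $\delta$ and $\sigma\in\{\frac32,2\}$, the Lipschitz bound
in Lemma~\ref{lem:R}(i) therefore gives
\[
 \|r\|_\sigma\le C|\phi|_{5/2}\,\|f-\av f\|_{\sigma-2}
 \le C|\phi|_{5/2}\big(|w|_1+m|\phi|_{\sigma+1}\big).
\]
In view of \eqref{D},
\begin{equation}\label{r}
 \|r\|_{3/2}\le Cm\varrho^2,\qquad \|r\|_2\le C\min\{\varrho Z,\,D\}.
\end{equation}
By \eqref{V}, we can write $V=-\frac14\cH w+V_1$ with
$V_1'=\re(r-\av r)$. Moreover $\|V\|_j\le C(|w|_j+\|r\|_{j-1})$ for
$j=1,2$. Thus
\begin{equation}\label{Vest}
 \|V\|_1\le C\min\{m\varrho,\ \varrho+D\},\qquad
 \|V\|_2\le C\min\{Z,\ |w|_2+D\}.
\end{equation}

\emph{Step 3: the angle.} Insert \eqref{W} and \eqref{g} into the first
equation of \eqref{sys}. The term $-\frac14\cH w$ appears in both $\im W$
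and $V\theta'$, and it cancels. We are left with
\[
 \phi_t+\tfrac14\Lambda\big(1+\mu+b(\Lambda^2-\tfrac32)\big)\phi
 =J:=-\tfrac14\cH g_2+\im r-V_1-V\phi'.
\]
By \eqref{r}, \eqref{Vest} and the product estimate in $H^2$,
\begin{align*}
 |g_2|_2&\le C\big(|w|_1|\phi|_3+|w|_2|\phi|_2+b|\phi|_2|\phi|_3\big)
 \le C\varrho Z,\\
 \|V\phi'\|_2&\le C\big(\|V\|_1|\phi|_3+\|V\|_2|\phi|_2\big)\le C\varrho Z,\\
 \|r\|_2+|V_1|_2&\le C\varrho Z .
\end{align*}
Hence $|(J,P\phi)_{5/2}|\le|J|_2|\phi|_3\le C\varrho D$.

\smallskip
\emph{Step 4: the stretching.} The second equation of \eqref{sys} is
\[
 w_t+\tfrac14\Lambda w=-\tfrac14w\Lambda w+(1+w)V_1'-Vw'.
\]
By \eqref{r}, \eqref{Vest} and Lemma~\ref{lem:drift},
\begin{align*}
 |(w\Lambda w,w)_{3/2}|&\le\|w\Lambda w\|_1|w|_2\le C\varrho D,\\
 |((1+w)V_1',w)_{3/2}|&\le C\|r\|_{3/2}|w|_{3/2}\le C\varrho D,\\
 |(Vw',w)_{3/2}|&\le C(|w|_2+D)|w|_{3/2}^2\le C\varrho D .
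\end{align*}
Pair the equation of Step 3 with $P\phi$ in $(\cdot,\cdot)_{5/2}$, and that
of Step 4 with $w$ in $(\cdot,\cdot)_{3/2}$. The sum is
$\frac12E_t+\frac14D\le C\varrho D$, which proves \eqref{energy}.

\smallskip
\emph{Step 5: length, rotation and translation.} We have
$\fs_t/\fs=\re\av r$, $\av\phi_t=\av{\im r-V\theta'}$, and \eqref{c}. By
\eqref{r} and \eqref{Vest}, it only remains to show that $|\av v|\le CD$.
Rotating the string, we may assume $\av\phi=0$ at the time considered. Put
$h=e^{i\theta}(f-\av f)$. Then $\av h=0$, and $v=S_\phi h$ by
Lemma~\ref{lem:R}(iii). By \eqref{K0} we have $\av{K_0h}=0$. Since $K_\phi$
is locally Lipschitz in $\phi$,
\[
 |\av v|=|\av{(K_\phi-K_0)h}|\le C|\phi|_{5/2}\|h\|_0
 \le C|\phi|_3Z\le CD .\qedhere
\]
\end{proof}

\section{Existence and Uniqueness of Local Solutions}

\subsection{Solutions of the contour dynamic system}
We use the following theorem of J.-L.~Lions; see \cite[Chapter 3]{LM} or
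\cite[Theorem 10.9]{Br}. Suppose that a bounded linear operator
$A_0:Y_1\to Y_{-1}$ satisfies
\begin{equation}\label{garding}
 (A_0\tilde U,\tilde U)_Y\ge\gamma\|\tilde U\|_{Y_1}^2-C\|\tilde U\|_Y^2
 \qquad\text{for all }\tilde U\in Y_1,
\end{equation}
with $\gamma>0$. Then for $U_0\in Y$ and $h\in L^2_TY_{-1}$, the problem
$U_t+A_0U=h$, $U(0)=U_0$ has a unique solution in $\E_T$, and
\[
 \|U\|_{\E_T}\le M\big(\|U_0\|_Y+\|h\|_{L^2_TY_{-1}}\big).
\]
Extending $h$ by zero shows that $M$ can be taken independent of $T\le1$.

\begin{proposition}\label{prop:loc}
For every $U_0\in\cO$ there is $T>0$ such that \eqref{sys} has an
$\cO$-valued solution $U\in\E_T$ with $U(0)=U_0$. Two such solutions agree
wherever both are defined.
\end{proposition}

\begin{proof}
Write \eqref{sys} as $U_t+A(U)U=N(U)$, where
\begin{gather}
 A(U)(\tilde\phi,\tilde w,\tilde\fs)=\big(\tfrac b4\Lambda^3\tilde\phi,\
 \tfrac14(1+w)\Lambda\tilde w+V\tilde w',\ 0\big),\notag\\
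 N_1=-\tfrac14\cH\big((1+\mu+w)\theta'-\tfrac b2\theta'^3\big)+\im r-V\theta',
 \label{N1}\\
 N_2=(1+w)\re(r-\av r),\qquad N_3=\fs\re\av r .\notag
\end{gather}
By \eqref{lip}, the maps $A:\cO\to\mathcal L(Y_1,Y_{-1})$ and
$N:\cO\to Y_{-1}$ are locally Lipschitz.

We check \eqref{garding} for $A_0=A(U_0)$. The first and third components
are immediate, and the means of $\tilde\phi$ and $\tilde w$ contribute only
to the term $C\|\tilde U\|_Y^2$. For the second component, the embedding
$H^{1/2}\subset L^4$ gives
\begin{align*}
 ((1+w_0)\Lambda\tilde w,\tilde w)_{3/2}
 &=\av{(1+w_0)(\Lambda\tilde w')^2}+\av{w_0'\,\Lambda\tilde w\,\Lambda\tilde w'}\\
 &\ge\min(1+w_0)\,|\tilde w|_2^2-C\|\tilde w\|_{3/2}\|\tilde w\|_2 .
\end{align*}
By Lemma~\ref{lem:drift}, the drift also contributes at most
$C\|\tilde w\|_{3/2}\|\tilde w\|_2$. Young's inequality now yields
\eqref{garding}.

Let $U_*$ solve the linear problem with $h=0$. For small $\omega>0$, put
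\[
 \mathcal B=\{U\in\E_T:\ U(0)=U_0,\ \|U-U_*\|_{\E_T}\le\omega\}.
\]
Choose $T\le\omega^4$ so small that
$\|U_*-U_0\|_{C_TY}+\|U_*\|_{L^2_TY_1}\le\omega$. Then every
$U\in\mathcal B$ satisfies $\|U-U_0\|_{C_TY}+\|U\|_{L^2_TY_1}\le2\omega$,
and in particular takes values in $\cO$. Set $h(U)=N(U)+(A_0-A(U))U$. For
$U,\tilde U\in\mathcal B$,
\[
 \|h(U)\|_{L^2_TY_{-1}}\le C(T^{1/2}+\omega^2),\qquad
 \|h(U)-h(\tilde U)\|_{L^2_TY_{-1}}\le C(T^{1/2}+\omega)\|U-\tilde U\|_{\E_T},
\]
with $C$ independent of $\omega$ and $T$. Send $U$ to the solution of the
linear problem with right-hand side $h(U)$. For small $\omega$ this map is a
contraction of $\mathcal B$, and its fixed point solves \eqref{sys}.

Any solution with initial value $U_0$ lies in $\mathcal B$ once $T$ is small
enough, so two solutions agree for a short time. Applying this at the end of
the largest interval on which they agree proves uniqueness.
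\end{proof}

\subsection{Return to the immersed boundary problem}

\begin{proof}[Proof of Theorem~\ref{thm:loc}]
By \eqref{comp} and \eqref{beta}, we have $U_0\in\cO$.
Propositions~\ref{prop:eq} and \ref{prop:loc} give existence, uniqueness and
the stated regularity. The functions $\phi$ and $y_s$ are continuous in time
in the uniform norm, and
\begin{equation}\label{chord}
 \Big|\int_{\al_2}^{\al_1}(e^{i\theta}-e^{i\theta_0})\,d\al\Big|
 \le\|\phi-\phi_0\|_{L^\infty}|\al_1-\al_2| .
\end{equation}
So \eqref{beta} holds with halved constants when $T$ is small.

As $T\to0$, the left side of \eqref{locbound} tends to
$|\phi_0|_{5/2}+|y_{0s}|_{3/2}$. If this number is positive,
\eqref{locbound} holds for small $T$. If it is zero, then $f$ is an
imaginary constant at $t=0$, and $v=0$ by Lemma~\ref{lem:R}(iii). The
solution is then stationary, and both sides of \eqref{locbound} vanish.
\end{proof}

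\section{Global Solutions near Equilibrium}

\begin{proof}[Proof of Theorem~\ref{thm:glob}]
Decrease $\delta$ in Proposition~\ref{prop:key} so that $C_0\delta\le\frac12$
and so that $\varrho\le\delta$ implies
\[
 \|\phi-\av\phi\|_{L^\infty}\le1/\pi,\qquad\|w\|_{L^\infty}\le1/4 .
\]
The unit circle satisfies \eqref{beta} with $\beta_1=2/\pi$. Comparing with
it as in \eqref{chord}, we see that $\varrho\le\delta$ implies \eqref{beta}
with $\beta_1=1/\pi$ and $\beta_2=3/4$. By \eqref{comp}, it also implies
$|y_s|_{3/2}\le C\varrho$. Again by \eqref{comp}, we can choose an absolute
$\e_*$ such that $\varrho(0)\le C\e\le\delta/4$.

Let $[0,T_*)$ be the maximal interval of existence. As long as
$\varrho\le\delta$, Proposition~\ref{prop:key} gives
\begin{equation}\label{mono}
 E_t\le-\tfrac14D,
\end{equation}
and hence $\varrho\le3E(0)^{1/2}\le3\varrho(0)\le\frac34\delta$. By
continuity these inequalities hold on all of $[0,T_*)$. This proves the
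asserted bounds on that interval. It also gives
\begin{equation}\label{intD}
 \int_t^{T_*}D\,dt'\le4E(t).
\end{equation}

Suppose that $T_*<\infty$. By \eqref{drifts} and \eqref{intD}, $\log\fs$ and
$\av\phi$ are bounded, so $U$ is bounded in $Y$. By \eqref{D} and
\eqref{intD}, $U\in L^2_{T_*}Y_1$. Lemma~\ref{lem:R}(i) shows that $A(U)$
and $N(U)$ stay bounded, so $U_t\in L^2_{T_*}Y_{-1}$. Thus
$U\in\E_{T_*}\subset C_{T_*}Y$, and the bounds above place $U(T_*)$ in
$\cO$. Proposition~\ref{prop:loc} extends the solution beyond $T_*$, a
contradiction. Uniqueness follows from Propositions~\ref{prop:eq} and
\ref{prop:loc}.
\end{proof}

\section{Exponential Convergence to Equilibrium}

\begin{proof}[Proof of Theorem~\ref{thm:conv}]
Since $D\ge E$, \eqref{mono} gives $E(t)\le E(0)e^{-t/4}$. Hence
$\int_0^\infty E^{1/2}dt\le8E(0)^{1/2}$. Returning to \eqref{energy}, we
obtain
\[
 E(t)\le E(0)\exp\Big(-\frac t2+\frac{C_0}2\int_0^tE^{1/2}dt'\Big)
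 \le C\e^2e^{-t/2}.
\]
This is the first estimate of the theorem.

Together with \eqref{intD}, it shows that the right side of \eqref{drifts}
has integral at most $C\e e^{-t/4}$ over $[t,\infty)$. So $\fs$, $\av\phi$
and $c$ have limits $\fs_\infty>0$, $\theta_\infty$ and $x_\infty$, and
\[
 \Big|\frac\fs{\fs_\infty}-1\Big|+\|\phi-\theta_\infty\|_{5/2}+\|y\|_{5/2}
 +\frac{|c-x_\infty|}{\fs_\infty}\le C\e e^{-t/4}.
\]
Put $X_\infty=x_\infty-i\fs_\infty e^{i(s+\theta_\infty)}$. By \eqref{Xs},
\[
 \frac{X_s}{\pa_sX_\infty}
 =\frac\fs{\fs_\infty}(1+y_s)\,e^{i(y+(\phi-\theta_\infty)\circ a)} .
\]
By \eqref{comp} and the algebra property of $H^{3/2}$, it follows that
$\|X_s-\pa_sX_\infty\|_{3/2}\le C\fs_\infty\e e^{-t/4}$. At the point
$s=-\pi$ we have $X=c+\fs\zeta(-\pi)$, and
\[
 \|\zeta+ie^{i(\al+\theta_\infty)}\|_{L^\infty}
 \le C\|\phi-\theta_\infty\|_{L^\infty}.
\]
Therefore $\|X-X_\infty\|_{5/2}\le C\fs_\infty\e e^{-t/4}$. Finally,
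conservation of area gives $\pi\fs_\infty^2=\fa$.
\end{proof}

\appendix

\section{Regularity of Solutions}

\begin{lemma}\label{lem:reg}
If $X$ is a solution on $[0,T]$ with $\phi_0\in H^{5/2}$, then $U$ satisfies
\eqref{sys} and belongs to $\E_T$.
\end{lemma}

\begin{proof}
Constants here may depend on $X$. By \eqref{comp},
$\phi,w\in L^\infty_TH^{3/2}\cap L^2_TH^2$. The functions $\fs$ and $q$ are
continuous in all variables, so $\fs$ and $|q|$ are bounded away from zero.
Lemma~\ref{lem:R}(i) with $\nu=\frac32$ and the embedding
$H^{1/2}\subset L^6$ give
\begin{equation}\label{low}
 \|r\|_j\le C\|f\|_{j-1}\le C(1+\|\phi\|_{2+j})\quad(j=0,1),\qquad
 \|V\|_1\le C(1+\|\phi\|_2).
\end{equation}
In particular $W\in L^2_TH^{-1}$, $\re W\in L^2_TL^2$ and
$X_{st}\in L^2_TH^{-1}$.

Since $1/X_s\in C_TH^1$ is a multiplier of $H^{-1}$, mollification in $t$
justifies the identity $\pa_t\log X_s=X_{st}/X_s$, and hence \eqref{log}.
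The first identity in \eqref{log} holds in $L^2_TL^2$, so it can be
integrated in $s$. This gives the equation for $\fs$ and
$a_t=V\circ a\in L^2_TH^1$.

Next let $p$ be $\phi$ or $w$, and let $\chi(\al)$ be smooth. In the formula
\[
 \av{p\chi}=\big\langle(p\circ a)\cdot(\chi\circ a)a_s\big\rangle,
\]
both $p\circ a$ and $(\chi\circ a)a_s$ belong to
$L^2_TH^1\cap H^1_TH^{-1}$. So we may differentiate in $t$ by the product
rule. As $\pa_t((\chi\circ a)a_s)=\pa_s((\chi V)\circ a)$, the result is
\eqref{chain} in the sense of distributions. This proves \eqref{sys}.

We now have $\phi_t+\frac b4\Lambda^3\phi=N_1$, with $N_1$ as in \eqref{N1}.
By \eqref{low} and the interpolation inequality
$\|\phi\|_2^3\le\|\phi\|_{3/2}^2\|\phi\|_3$,
\[
 \|N_1\|_j\le C(1+\|\phi\|_{2+j}),\qquad j=0,1 .
\]
The coefficient $b(t)$ is bounded above and below, and $\phi_0\in H^{5/2}$.
Solving for each Fourier mode, we see that $N_1\in L^2_TH^j$ implies
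$\phi\in L^2_TH^{3+j}\cap H^1_TH^j$. We apply this with $j=0$ and then with
$j=1$, and obtain $\phi\in L^2_TH^4\cap H^1_TH^1\subset C_TH^{5/2}$.

Now \eqref{V} and \eqref{low} give $V\in L^\infty_TH^1\cap L^2_TH^2$. So
\eqref{sys} shows that $w_t\in L^2_TH^1$ and $\fs_t\in L^2(0,T)$. Hence
$U\in\E_T$.
\end{proof}

\end{document}
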